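# An asymptotic formula for the number of sums of two palindromes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a base $g\ge2$, and let $S(X)$ be the number of integers up to $X$ that are sums of two palindromes. The best known bounds were $Xe^{-c\sqrt{\log X}}\le S(X)\le X(\log X)^{-1/4+o(1)}$. We prove that $S(X)\asymp X/\sqrt{\log X}$, and we give an explicit asymptotic formula. In contrast to Landau's theorem on sums of two squares, the coefficient of $X/\sqrt{\log X}$ oscillates. We also show that for almost every sum of two palindromes the number of representations is a power of two, and we determine the frequency of each power.

## 1. Introduction

A *palindrome* is a positive integer whose base-$g$ expansion reads the same in both directions. Banks [1] proved that every natural number is a sum of at most 49 decimal palindromes. Cilleruelo, Luca and Baxter [2] showed that three suffice in every base $g\ge5$. Rajasekaran, Shallit and Smith [4] showed that three suffice for $g=3,4$, and four for $g=2$. These bounds are optimal.

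What remains is the problem of two summands. Let $r(N)$ be the number of ways to write $N=p+q$ with palindromes $p\ge q$, and put
$$S(X)=\#\{N\le X: r(N)\ge1\}.$$
There are $\asymp\sqrt X$ palindromes up to $X$, so counting alone does not rule out $S(X)\gg X$. Cilleruelo, Luca and Baxter [2] proved
$$S(X)\ge Xe^{-c\sqrt{\log X}}$$
and asked whether $S(X)\gg X$. The question is Problem 95 in Green's list [3]. Zakharov [5] answered it negatively, and his argument gives
$$S(X)\le X(\log X)^{-1/4+o(1)}.$$
He posed the problem of closing the gap between these two bounds. We solve this problem in every base.

**Theorem 1.** *For every $g\ge2$ we have $S(X)\asymp_g X/\sqrt{\log X}$.*

Our main result is an asymptotic formula. For $x>0$, define
$$\kappa=\frac{(g-1)^3}{g^2(g+1)},\qquad F(x)=\Big(1-\frac1g\Big)\sum_{d\in\mathbb Z}g^{-\lfloor d/2\rfloor}\exp\Big(-\frac{\kappa x}{2g^{d}}\Big).$$
The function $F$ is positive, continuous and strictly decreasing, and $F(g^2x)=F(x)/g$. In particular, $F(x)\asymp x^{-1/2}$.

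**Theorem 2.** *Let $g^{n-1}\le X<g^n$ and put $\xi=g^n/((g+1)X)$. As $X\to\infty$,*
$$\frac{S(X)}X\sim\begin{cases}(1-\xi)F(n)+\xi F(n/g),& n\text{ even},\\[2pt] (1-\xi)F(n/g)+\xi F(n),& n\text{ odd}.\end{cases}\tag{1}$$
*In particular, $S(X)\sqrt{\log X}/X$ does not converge.*

We also find the distribution of $r(N)$. For $k\ge0$, put
$$\phi_k(\mu)=e^{-\mu}\frac{(\mu/2)^k}{k!},\qquad F_k(x)=\Big(1-\frac1g\Big)\sum_{d\in\mathbb Z}g^{-\lfloor d/2\rfloor}\phi_k(\kappa xg^{-d}).$$
Note that $\sum_kF_k=F$.

**Theorem 3.** *For each fixed $k\ge0$, formula (1) holds with $S(X)$ replaced by $\#\{N\le X:r(N)=2^k\}$ and $F$ replaced by $F_k$. The number of $N\le X$ for which $r(N)$ is neither zero nor a power of two is $o(X/\sqrt{\log X})$.*

For example, a positive proportion of all sums of two palindromes have exactly one representation. Admitting $0$ as a palindrome would change each of these counts by only $O(\sqrt X)$.

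**Method.** Consider summands of lengths $n$ and $n-d$. Zakharov found a local change of digits that preserves their sum, and he observed that many opportunities for such changes force the sumset to be small. We use this idea with a family of changes, which we call *moves*. The simplest of them is essentially his. Moves occur at rate $g^{-d}$ per digit, and we show that representations are usually unique once $g^d$ exceeds a large multiple of $n$. This gives Theorem 1 (Section 3).

The asymptotic formula depends on the critical range $g^d\asymp n$. There the number of available moves is asymptotically Poisson (Section 4). The main task is to show that a typical sum has no representations other than those produced by moves. For a fixed pair of lengths we do this by a sharp second-moment estimate (Section 5). Different pairs of lengths are treated in Section 6. As in [2] and [4], we read digits from both ends while recording carries. We turn this process into a Markov chain by a Doob transform. The proofs use no results from the cited papers.

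## 2. Notation

Implied constants may depend on $g$. Put $\theta=1-1/g$. Let $P_n$ be the set of $n$-digit palindromes, so that
$$|P_n|=\theta g^{\lceil n/2\rceil}.$$
Given $n>d\ge0$, write
$$\eta=g^{-d},\qquad t=\lfloor (n-d)/2\rfloor,\qquad r_d(N)=\#\{(p,q)\in P_n\times P_{n-d}:p+q=N\}.$$
The digit of $g^i$ in $p$ is denoted by $p_i$. A random pair $(p,q)$ is always uniform on $P_n\times P_{n-d}$. Its digits $p_i$ $(0\le i<n/2)$ and $q_i$ $(0\le i<(n-d)/2)$ are independent. They are uniform digits, except that $p_0$ and $q_0$ are uniform nonzero digits.

Let $\Delta=\{1-g,\dots,g-1\}$, and put $w(a)=1-|a|/g$ for $a\in\Delta$. Adding $a$ to a uniform digit gives a digit with probability $w(a)$. Adding $a$ to a uniform nonzero digit gives a nonzero digit with probability at most $w(a)$. For every integer $v$,
$$\sum_{a\in\Delta,\ a\equiv v\ (\mathrm{mod}\ g)}w(a)=1.\tag{2}$$

A *word* is a finite sequence $\alpha=\alpha_0\dots\alpha_{L-1}$ over $\Delta$. We identify it with the polynomial $\alpha(x)=\sum\alpha_jx^j$. It is *symmetric* if $\alpha_j=\alpha_{L-1-j}$ for all $j$, and *$K$-sparse* if it has at most $K$ nonzero letters.

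**Lemma 4.**

(a) *A symmetric word of given length is determined by $\alpha(g)$.*

(b) *If $\alpha$ is $K$-sparse, then $|\sum_j\alpha_jg^{-j-1}|\le1-g^{-K}$. If also $\alpha\neq0$ has degree $J$, then $|\alpha(g)|\ge g^{J-K}$.*

*Proof.* (a) The difference of two symmetric words with the same length and value vanishes at $g$ and at $1/g$. By Gauss's lemma it equals $(gx^2-(g^2+1)x+g)E(x)$ with $E\in\mathbb Z[x]$. Suppose $E\neq0$, and let $i$ be the first index at which $|E_i|$ attains its maximum $m$. The coefficient of $x^{i+1}$ in the product has absolute value at least
$$(g^2+1)m-gm-g(m-1)\ge g^2-g+1>2g-2.$$
This is impossible for a difference of two letters.

(b) The first sum is at most $(g-1)(g^{-1}+\dots+g^{-K})$ in absolute value. Applying this bound to the letters below the leading one gives $|\alpha(g)|\ge g^J-g^J(1-g^{-K})$. ∎

## 3. Moves, and the order of magnitude

For $m\ge1$, let
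$$U_m(x)=1-(g-1)(x+\dots+x^{m-1})+x^m.$$
Then
$$U_m(g)=g+1,\qquad U_m(1/g)=(g+1)g^{-m}.\tag{3}$$

Suppose that $j\ge1$ and that the *window* $[i,i+j+d]$ lies in $[1,t)$. Put $A(x)=\pm x^iU_{j+d}(x)$ and $B(x)=\pm x^iU_j(x)$, with the same sign. The *move* $(i,j,\pm)$ adds the coefficients of $A$ to the digits of $p$, subtracts those of $B$ from the digits of $q$, and makes the same changes at the mirror positions of each palindrome. The move is *available* if all the results are digits.

An available move changes $p+q$ by
$$A(g)-B(g)+g^{n-1}\big(A(1/g)-\eta B(1/g)\big),$$
which is zero by (3). Available moves with disjoint windows can be made independently. Hence $v$ such moves give $r_d(p+q)\ge2^v$.

For a random pair, the move $(i,j,\pm)$ is available with probability
$$\theta^2g^{-(j+d-1)}\cdot\theta^2g^{-(j-1)}=\theta^4g^{-2(j-1)}\eta.\tag{4}$$
The constant $\kappa$ arises as
$$\sum_{j\ge1}\theta^4g^{-2(j-1)}=\kappa.\tag{5}$$

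**Proposition 5.** *There is $c=c(g)>0$ such that, for all $n>d\ge0$,*
$$|P_n+P_{n-d}|\ll g^{n-d/2}\exp(-cng^{-d}).$$

*Proof.* If $n<100$ or $d>n/10$, then $ng^{-d}\ll1$ and the bound is trivial. Otherwise $[1,t)$ contains $\gg n/(d+1)$ disjoint blocks of $2d+2$ consecutive positions.

Each block contains the windows of $d+1$ moves $(i,1,+)$, with consecutive values of $i$. Such a move requires $p_i\ne g-1$ and $p_{i+1}=\dots=p_{i+d}=g-1$, so at most one of them is available. By (4), one is available with probability $(d+1)\theta^4\eta$, independently for different blocks. If $v$ is the number of blocks in which this happens, then
$$\frac{|P_n+P_{n-d}|}{|P_n||P_{n-d}|}=\mathbb E\,\frac1{r_d(p+q)}\le\mathbb E\,2^{-v}\le \exp(-cn\eta).\qquad∎$$

With $\lambda=ng^{-d}$, the bound in Proposition 5 is $g^nn^{-1/2}\lambda^{1/2}e^{-c\lambda}$. The values of $\lambda$ form a geometric progression. Therefore, for $M\ge1$,
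$$\sum_d|P_n+P_{n-d}|\ll\frac{g^n}{\sqrt n},\qquad \sum_{d:\ ng^{-d}\notin[1/M,M]}|P_n+P_{n-d}|\ll\frac{g^n}{\sqrt{Mn}},\tag{6}$$
with constants independent of $M$.

**Proof of Theorem 1.** The upper bound follows by summing the first estimate in (6) over $n$.

For the lower bound, let $n$ be large and let $d$ be the least integer with $g^{d-2}\ge8n$. Suppose that $(p,q)$ and $(p',q')$ are distinct pairs in $P_n\times P_{n-d}$ with the same sum. Put $a_i=p_i'-p_i$ and $b_i=q_i-q_i'$, so that $a(g)=b(g)$. The words $a$ and $b$ have their first nonzero letters at the same index $i$, since $g^i$ is the highest power of $g$ dividing their common value. By symmetry, $a$ has degree $n-1-i$, and $|b(g)|<g^{n-d-i}$.

Say the leading letter of $a$ is positive. Unless the next $d-1$ letters all equal $1-g$, the top $d$ letters contribute at least $2g^{n-d-i}$ to $a(g)$, and then $a(g)>g^{n-d-i}$. This is impossible, so $p$ has $d-1$ consecutive digits equal to $g-1$. If the leading letter is negative, then $p$ has $d-1$ consecutive zeros in the same way.

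The probability that a random $p$ contains such a run is at most
$$2ng^{2-d}+2dg^{-(d-1)/2}\le\tfrac12,$$
where the second term accounts for runs that cross the centre. So at least half of the pairs have $r_d(p+q)=1$. Hence $S(2g^n)\gg g^{n-d/2}\gg g^n/\sqrt n$. ∎

## 4. The critical range

Fix $M\ge1$. Call $d$ *critical* if $1/M\le ng^{-d}\le M$. Thus $d=\log_gn+O_M(1)$. In Sections 4–6, $d$ is critical and $n\to\infty$, and implied constants and rates of convergence may depend on $M$. Put
$$\mu=\kappa n\eta.$$

Let $\Lambda=\lfloor\sqrt n\rfloor$, and choose $\lfloor(t-d)/\Lambda\rfloor$ disjoint blocks of $\Lambda$ consecutive positions in $[d,t)$. Let $V=V(p,q)$ be the number of blocks that contain the window of an available move $(i,j,\pm)$ with $j\le d$. Then
$$r_d(p+q)\ge2^V,\tag{7}$$
and $V$ is independent of $p_0,\dots,p_{d-1}$.

**Lemma 6.** *For fixed $x>0$ and fixed $k\ge0$,*
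$$\mathbb E\,x^V=e^{\mu(x-1)}+o(1),\qquad \mathbb P(V=k)=e^{-\mu}\frac{\mu^k}{k!}+o(1).$$

*Proof.* By (4) and (5), the expected number of available moves with $j\le d$ in one block is $(2\kappa+o(1))\Lambda\eta$.

If $(i,j,\pm)$ is available, then the positions $i+1,\dots,i+j+d-1$ form a maximal run in $p$, of the digit $g-1$ or of the digit $0$ according to the sign. This run determines the move. So distinct moves that are both available require disjoint runs. The expected number of pairs of available moves in one block is therefore at most
$$\Big(2\Lambda\sum_{j\ge1}g^{-(j+d-1)}\Big)^2\ll(\Lambda\eta)^2=o(\Lambda\eta).$$
By the Bonferroni inequalities, each block contributes to $V$ with probability $(2\kappa+o(1))\Lambda\eta$. Hence $V$ is binomial, with mean $\mu+o(1)$ and success probability $o(1)$. Both claims follow. ∎

The next section proves the matching upper bound.

**Proposition 7.** *We have $\mathbb E\,r_d(p+q)\le e^\mu+o(1)$.*

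By (7), Lemma 6 and Proposition 7, the nonnegative integer $r_d(p+q)-2^V$ has expectation $o(1)$. Consequently
$$\mathbb P\big(r_d(p+q)\ne2^V\big)=o(1).\tag{8}$$

## 5. The second moment

### 5.1. A weighted graph

Assume that $n$ is large enough that $g\eta<1/2$. A *state* is a pair $s=(y,\varepsilon)$ with
$$y\in\eta\mathbb Z,\qquad |y|\le1,\qquad\varepsilon\in\{-1,0,1\}.$$
For $(a,b)\in\Delta^2$, there is a *step* with label $(a,b)$ and weight $w(a)w(b)$,
$$(y,\varepsilon)\longrightarrow\Big(gy-a+\eta b,\ \frac{\varepsilon+a-b}g\Big),$$
whenever the right side is a state. The weight $W(\gamma)$ of a path $\gamma$ is the product of the weights of its steps. Step number $k$ of a path has label $(a_k,b_k)$ and leads from $s_k=(y_k,\varepsilon_k)$ to $s_{k+1}$.

Write $\mathbf 0=(0,0)$. Along a path starting at $\mathbf 0$,
$$y_k=\sum_{i<k}(\eta b_i-a_i)g^{k-1-i},\qquad \varepsilon_k=g^{-k}\sum_{i<k}(a_i-b_i)g^i.\tag{9}$$
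We shall use the following converse.

> $(\ast)$ If $a,b$ are words of length $k$ for which (9) gives $\varepsilon_k\in\mathbb Z$ and $|y_k|<1+\eta$, then they label a path from $\mathbf 0$.

Indeed, (9) always gives $y_i\in\eta\mathbb Z$ and $|\varepsilon_i|<2$. In particular $|y_k|\le1$. Going backwards, $\varepsilon_i=g\varepsilon_{i+1}-a_i+b_i$ is an integer, and
$$|y_i|\le\frac{1+(g-1)(1+\eta)}g<1+\eta,$$
so $|y_i|\le1$.

For a function $f$ on states, let $\mathcal Tf(s)=\sum w(a)w(b)f(s')$, summed over all steps $s\to s'$. Define
$$h(y)=\max(0,1-|y|),\qquad H(y,\varepsilon)=h(y)+2\eta,\qquad\rho=1+6g(g+1)\eta.$$
Since $d$ is critical, $\rho^n\ll1$.

**Lemma 8.** *We have $\mathcal TH\le\rho H$. For $k\le n$, the total weight $Z_k$ of the paths of length $k$ from $\mathbf 0$ is $O(1)$.*

*Proof.* We have the identity
$$h(y)=\sum_{a\in\Delta}w(a)h(gy-a),$$
because both sides are linear between consecutive points of $g^{-1}\mathbb Z$ and agree at those points.

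A step from $(y,\varepsilon)$ requires $|gy-a|\le1+g\eta$. Let $\sigma$ be the sum of $w(a)$ over the $a$ satisfying this. There are at most three such $a$, so $\sigma\le3$. By (2), and since $h$ is $1$-Lipschitz,
$$\mathcal T1\le\sigma,\qquad \mathcal TH\le h(y)+(g+1)\eta\sigma.$$

If $|y|\ge1-1/(2g)$, the only possible $a$ is $(g-1)\operatorname{sgn}y$. Then $\sigma\le1/g$, and so $\mathcal TH\le H$. Otherwise $H\ge1/(2g)$, so $\sigma\le6gH$ and $\mathcal TH\le\rho H$.

In both cases $\mathcal T1\le1/g+6gH$. Since $Z_k=\mathcal T^k1(\mathbf 0)$, it follows that
$$Z_{k+1}\le Z_k/g+6g\rho^kH(\mathbf 0).$$
Hence $Z_k\ll1$ for $k\le n$. ∎

By Lemma 8 we can define a Markov chain that takes each step $s\to s'$ with probability
$$\frac{w(a)w(b)H(s')}{\rho H(s)},$$
and is killed with the remaining probability. Let $\gamma$ be a path of length $k$ from $s$ to $s'$, and let $\mathbb P_s(\gamma)$ be the probability that the chain started at $s$ begins by following $\gamma$. Then
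$$W(\gamma)=\rho^k\,\frac{H(s)}{H(s')}\,\mathbb P_s(\gamma).\tag{10}$$

The only steps from $\mathbf 0$ are the loop labelled $(0,0)$ and the two steps labelled $\pm(1,1)$. The latter lead to the states $(\mp(1-\eta),0)$, where $H=3\eta$. Thus
$$\text{from }\mathbf 0\text{, the chain moves to a nonzero state with probability at most }6\eta.\tag{11}$$

### 5.2. Special states are rarely visited

Put $D=n-2t\in\{d,d+1\}$. A state $(y,\varepsilon)\neq\mathbf 0$ is *$K$-special* if there is a $K$-sparse word $\alpha$ of length $D$ such that $\alpha_1\dots\alpha_{D-2}$ is symmetric and
$$\Big|y-\sum_j\alpha_jg^{-j-1}\Big|\le3\eta.$$

**Lemma 9.** *Fix $K\ge1$. From any initial state, the expected number of times $k\le n$ at which the chain is in a $K$-special state is $O_K(n/d)$.*

*Proof.* Put $R=K+3$. We define two events, each of which includes survival to time $k+D-R-1$.

* $A_k$: the word $a_{k+R+1}\dots a_{k+D-R-2}$ is nonzero, symmetric and $K$-sparse.
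* $B_k$: we have $s_k\ne\mathbf 0$ and $|y_{k+R+2}|<g^{2R+4}\eta$, and steps $k+R+2,\dots,k+D-R-2$ all have label $(0,0)$.

*Claim 1. Starting from a $K$-special state, $A_0\cup B_0$ has probability $\gg_K1$.*

Let $\alpha$ be a word for this state. We build a path of length $D-R-1\le d-R$. At step $k$, take $a_k=\alpha_k$. If $\alpha_k=0$, take $b_k=\varepsilon_k$, so that $\varepsilon_{k+1}=0$. Otherwise take any $b_k\in\Delta$ congruent to $\varepsilon_k+\alpha_k$ modulo $g$. Then
$$\Big|y_k-\sum_{j\ge k}\alpha_jg^{k-j-1}\Big|\le4g^k\eta\le\tfrac12g^{-K}.\tag{12}$$
By Lemma 4(b), $|y_k|\le1-\frac12g^{-K}$. So these steps do form a path, and $H\ge\frac12g^{-K}$ along it.

The letter $b_k$ can be nonzero only if $k=0$, $\alpha_k\ne0$ or $\alpha_{k-1}\ne0$. Hence the path has weight at least $g^{-3K-1}$. By (10), its probability is $\gg_K1$.

If $\alpha_{R+1}\dots\alpha_{D-R-2}$ is nonzero, the path realizes $A_0$. Otherwise steps $R+2,\dots,D-R-2$ have label $(0,0)$, and (12) gives
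$$|y_{R+2}|\le(4g^{R+2}+g^{2R+3})\eta<g^{2R+4}\eta.$$
In that case the path realizes $B_0$.

*Claim 2. On every trajectory, $A_k\cup B_k$ occurs for only $O_K(n/d)$ values $k\le n$.*

The word in $A_k$ has length $L=D-2R-2$. Suppose that $A_k$ and $A_{k+v}$ both occur, with $1\le v\le L/2$. Composing the two reflections shows that the word in $A_k$ has period $2v$. Being nonzero, it has at least $\lfloor L/(2v)\rfloor$ nonzero letters. Therefore $v>L/(2K+2)$.

Next suppose that $B_k$ occurs and that $2R+4\le v\le d/2$. A step labelled $(0,0)$ has $\varepsilon=0$ at both ends and multiplies $y$ by $g$. If $y_{k+R+2}=0$, then $s_{k+v}=\mathbf 0$. If not, then $|y_{k+v+R+2}|\ge g^v\eta\ge g^{2R+4}\eta$. In either case $B_{k+v}$ fails. This proves Claim 2.

By Claim 1 and the Markov property,
$$\mathbb P(s_k\text{ is }K\text{-special})\ll_K\mathbb P(A_k\cup B_k).$$
Summing over $k\le n$ and applying Claim 2 proves the lemma. ∎

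### 5.3. Excursions

An *excursion* is a path of length at least two from $\mathbf 0$ to $\mathbf 0$ with no intermediate visit to $\mathbf 0$.

**Lemma 10.** *The total weight $\nu$ of the excursions of length at most $n$ satisfies $\nu\le(2\kappa+o(1))\eta$.*

*Proof.* Consider an excursion of length $T$ with label words $a,b$. We have $a_0=b_0=\pm1$. By (9),
$$a(g)=b(g),\qquad a(1/g)=\eta\, b(1/g).\tag{13}$$

We first determine how the excursion ends. The second equation shows that $g^d$ divides $\sum_ib_ig^{T-1-i}$. The last nonzero letter of $b$ is not divisible by $g$. Hence $T>d$, and $b_i=0$ for $i\ge T-d$. For these $i$ we have $\varepsilon_i+a_i=g\varepsilon_{i+1}$.

Since $s_{T-1}\neq\mathbf 0$, the last label is not $(0,0)$. So $a_{T-1}=-\varepsilon_{T-1}=\pm1$. Changing all signs if necessary, assume that $a_{T-1}=1$. Backward induction then gives $\varepsilon_i=-1$ and $a_i=1-g$ for $T-d\le i\le T-2$.

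Let $k\le T-d$ be the least index with $a_k=\dots=a_{T-2}=1-g$. Since $y_T=0$,
$$y_k=\sum_{i=k}^{T-1}(a_i-\eta b_i)g^{k-1-i}.$$
This is within $\eta$ of $-1+(g+1)g^{k-T}$, and so
$$0\le1+y_k\le(g+2)\eta.\tag{14}$$
In particular $k\ge1$. By minimality $a_{k-1}\ne1-g$, and therefore
$$a_{k-1}-1\in\Delta,\qquad\Big|y_{k-1}-\frac{a_{k-1}-1}g\Big|\le3\eta.\tag{15}$$

*Case $k=1$.* Here (15) and $y_0=0$ give $a_0=b_0=1$. So $a=U_{T-1}$, and $b(g)=g+1$. Thus $\sum_{i\ge1}b_ig^{i-1}=1$. Either $b_1=1$ and all later letters vanish, or $b_1=1-g$ and the later letters satisfy the same equation. It follows that $b=U_j$ for some $j\ge1$. By (3) and (13), $T-1=j+d$. These excursions therefore correspond to moves. By (4) and (5), their total weight over both signs is at most $2\kappa\eta$.

*Case $k\ge2$.* By (15), the nonzero state $s_{k-1}$ is $1$-special, with the word $(a_{k-1}-1,0,\dots,0)$. By (14) and (15),
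$$H(s_{k-1})\ge\frac1{2g},\qquad H(s_k)\le(g+4)\eta.$$
From any given state, the chain makes a step with these two bounds on $H$ with probability $O(\eta)$. To follow an excursion of the present kind, the chain must leave $\mathbf 0$ at once and later make such a step from a $1$-special state. By (11) and Lemma 9, this happens within $n$ steps with probability
$$\ll\eta\cdot\frac nd\cdot\eta\ll\frac\eta d.$$
Distinct excursions are disjoint events. So by (10), their total weight is $O(\eta/d)=o(\eta)$. ∎

### 5.4. Proof of Proposition 7

Given two pairs in $P_n\times P_{n-d}$ with $p+q=p'+q'$, put $a_i=p_i'-p_i$ and $b_i=q_i-q_i'$. These are symmetric words of lengths $n$ and $n-d$, with $a(g)=b(g)$. Summing over all such pairs of words gives
$$\mathbb E\,r_d(p+q)\le\sum_{a,b}\ \prod_{i<n/2}w(a_i)\prod_{i<(n-d)/2}w(b_i).\tag{16}$$

Let $\alpha=a_t\dots a_{n-t-1}$ be the central part of $a$. It is symmetric of length $D$. Let $\beta=b_t$ if $D=d+1$, and $\beta=0$ if $D=d$. The pair $(a,b)$ is determined by its first $t$ labels together with $\alpha$ and $\beta$.

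Define $y_t$ and $\varepsilon_t$ by (9). Reducing $a(g)=b(g)$ modulo $g^t$ shows that $\varepsilon_t$ is an integer. Splitting the same equation into its low, central and high parts gives
$$\alpha(g)=g^Dy_t-\varepsilon_t+\beta.\tag{17}$$
Since $\alpha$ is symmetric, it follows that
$$\Big|y_t-\sum_j\alpha_jg^{-j-1}\Big|=g^{-D}|\varepsilon_t-\beta|\le\eta.\tag{18}$$
By $(\ast)$, the first $t$ labels form a path $\gamma$ from $\mathbf 0$. By (17) and Lemma 4(a), each $\gamma$ has at most $2g-1$ completions $(\alpha,\beta)$. If $\alpha$ has $m$ nonzero letters, the corresponding term of (16) is at most $W(\gamma)\theta^{m/2}$.

Fix $K\ge1$, and split (16) into three parts.

**(i) $\alpha$ is not $K$-sparse.** By Lemma 8, these terms contribute $O(\theta^{K/2})$, with a constant independent of $K$.

**(ii) $\alpha$ is $K$-sparse and $s_t\ne\mathbf 0$.** By (18) and Lemma 4(b), the state $s_t$ is $K$-special and $H(s_t)\ge g^{-K}$. By (10), these terms contribute
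$$\ll_K\mathbb P_{\mathbf 0}(s_t\text{ is }K\text{-special}).$$
Decompose this event according to the last visit to $\mathbf 0$. Writing $s^\pm=(\pm(1-\eta),0)$, we find from (11) and Lemma 9 that its probability is at most
$$6\eta\sum_\pm\sum_{v<t}\mathbb P_{s^\pm}(s_v\text{ is }K\text{-special})\ll_K\frac{\eta n}d=o(1).$$

**(iii) $\alpha$ is $K$-sparse and $s_t=\mathbf 0$.** Now (17) reads $\alpha(g)=\beta$. A nonzero symmetric $\alpha$ has degree at least $(D-1)/2$, so Lemma 4(b) would give $|\alpha(g)|>g$ for large $n$. Hence $\alpha=0$ and $\beta=0$.

A path from $\mathbf 0$ to $\mathbf 0$ consists of excursions and loops of weight one. It is determined by specifying, for each of the $t$ starting times, either one excursion or none. By Lemma 10, these terms contribute at most
$$(1+\nu)^t\le e^{\nu n/2}\le e^\mu+o(1).$$

Letting first $n\to\infty$ and then $K\to\infty$ proves the proposition. ∎

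## 6. Different lengths give almost disjoint sumsets

**Proposition 11.** *If $d<d'$ are both critical, then*
$$|(P_n+P_{n-d})\cap(P_n+P_{n-d'})|=o(g^n/\sqrt n).$$

*Proof.* We study the equation
$$p+q=p'+q',\qquad p,p'\in P_n,\quad q\in P_{n-d},\quad q'\in P_{n-d'}.\tag{19}$$
Put
$$m=\lceil n/2-d/4\rceil,\qquad C=[m,n-m),\qquad L=n-2m,\qquad u=m-d'.$$
Thus $C$ is a central interval of $L$ positions, with $d/2-2<L\le d/2$. Let $I=C-d'=[u,u+L)$. The *prefix* of a pair $(p,q)$ is the list of digits $(p_i,q_i)_{i<u}$.

**Step 1. Only $O(g^{2u})$ pairs of prefixes occur in solutions of (19).**

Define the $d$-*signature* of a prefix to be
$$\Big(\sum_{i<u}(p_i+q_i)g^i\bmod g^u,\quad\Big\lfloor\sum_{i<u}(p_i+g^{-d}q_i)g^{u-1-i}\Big\rfloor\Big).$$
Let $f_d(x,y)$ be the number of prefixes with $d$-signature $(x,y)$, allowing arbitrary digits.

By $(\ast)$, the digit differences of two prefixes with the same $d$-signature label a path $\gamma$ of length $u$ from $\mathbf 0$. At most $g^{2u}W(\gamma)$ pairs of prefixes have these differences. So Lemma 8 gives $\sum f_d^2\ll g^{2u}$. The same bound holds for $d'$.

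In a solution of (19) with common sum $N$, the $d$-signature of $(p,q)$ and the $d'$-signature of $(p',q')$ have equal first coordinates. Since the top $u$ digits of each palindrome mirror its bottom $u$ digits, both second coordinates lie in $(Ng^{u-n}-3,\,Ng^{u-n}]$. By the Cauchy–Schwarz inequality, the number of pairs of prefixes is at most
$$\sum_{|j|\le2}\sum_{x,y}f_d(x,y)f_{d'}(x,y+j)\ll g^{2u}.$$

**Step 2. A random completion rarely has a partner.**

Fix both prefixes, and fix also all digits of $p$ outside $C$. Choose the remaining digits of $p$ and $q$ at random. Call $(p',q')$ a *partner* if it has the second prefix and satisfies (19). We show that a partner exists with probability $o(1)$, uniformly in the fixed data.

For any partner there are carries $\varepsilon_i\in\{-1,0,1\}$ with
$$p_i+q_i-p_i'-q_i'+\varepsilon_i=g\varepsilon_{i+1}.\tag{20}$$
For an interval $J=[v,v+L)$, write $[x]_J=\sum_{j<L}x_{v+j}g^j$. Then (20) gives
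$$[p]_J+[q]_J-[p']_J-[q']_J=g^L\varepsilon_{v+L}-\varepsilon_v.\tag{21}$$
The right side takes at most nine values.

Apply this first with $J=C+d'$, which is disjoint from $C$. The digits of $p$ on $J$ are fixed. The digits of $q$ and $q'$ on $J$ mirror their digits on $I-d$ and $I-d'$ respectively. Both of these intervals lie in $[0,u)$, so those digits are fixed too. Thus there are $O(1)$ possibilities for the digits of $p'$ on $J$, and hence on the mirror image of $J$, which is $I$.

Now apply (21) with $J=I$. We obtain a set $\mathcal Z$ of size $O(1)$, depending only on the fixed data, such that every partner satisfies
$$[q']_I\equiv[q]_I+z\pmod{g^L}\quad\text{for some }z\in\mathcal Z.\tag{22}$$

We record three facts.

* Given $z$, the digit $q'_j$ for $j\in I$ is a function of $q_u,\dots,q_j$.
* The digits of $q'$ on $C$ mirror those on $I$. The digits of $q$ on $C$ mirror those on $C-d$.
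* Both $I$ and $C-d$ lie in $[u,(n-d)/2)$, where the digits of $q$ are independent and uniform.

Let $\ell=\lfloor\sqrt d\rfloor$. We distinguish two kinds of partner.

*Partners for which $p'$ agrees with $p$ on some interval $[v-\ell,v+\ell)\subset C$.* On this interval, (20) reads
$$q_i-q_i'+\varepsilon_i=g\varepsilon_{i+1}.$$

If $\varepsilon_v=\pm1$, backward induction gives $q_i-q_i'=\pm(g-1)$ on $[v-\ell,v)$. Then $q$ is constantly $g-1$ or constantly $0$ there. For a given $v$, this has probability at most $2g^{-\ell}$.

If $\varepsilon_v=0$, forward induction gives $q_i=q_i'$ on $[v,v+\ell)$. Reflecting, we get
$$q_{j+(d'-d)}=q'_j$$
for the $\ell$ indices $j=n-d'-1-i\in I$. Since $d'>d$, each of these equations prescribes a digit of $q$ in terms of $z$ and earlier digits. For given $v$ and $z$, they all hold with probability at most $g^{-\ell}$.

Summing over $v$ and $z$, a partner of this kind exists with probability $O(dg^{-\ell})=o(1)$.

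*All other partners.* For these, the symmetric word $\alpha=(p_i'-p_i)_{i\in C}$ has at least $\lfloor L/(2\ell)\rfloor$ nonzero letters. Condition on all of $q$. By (22), there are $O(1)$ possibilities for $[q']_C$. By (21) with $J=C$, there are $O(1)$ possibilities for $\alpha(g)$. By Lemma 4(a), there are $O(1)$ possibilities for $\alpha$.

This list of possibilities does not depend on the digits of $p$ on $C$, which still form a uniformly random symmetric string. For each listed $\alpha$ with at least $\lfloor L/(2\ell)\rfloor$ nonzero letters, the probability that adding $\alpha$ to this string gives a string of digits is at most
$$\theta^{\lfloor L/(2\ell)\rfloor/2}=o(1).$$

This completes Step 2. Each prefix has $O(g^{n-d/2-2u})$ completions $(p,q)$. By Steps 1 and 2, the number of pairs $(p,q)$ that occur in a solution of (19) is $o(g^{n-d/2})=o(g^n/\sqrt n)$. ∎

## 7. Proof of Theorems 2 and 3

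In this section, constants in $O(\cdot)$ are independent of $M$ unless indicated, while $o(1)$ refers to $n\to\infty$ with $M$ fixed. We first count $n$-digit integers below $Y$, uniformly for $g^{n-1}\le Y\le g^n$.

**Removing exceptional integers.** In a representation of an $n$-digit integer, the larger summand has $n$ or $n-1$ digits. Call an $n$-digit integer *exceptional* if it lies in

1. some $P_n+P_{n-d}$ with $d$ not critical, or
2. two of the sets $P_n+P_{n-d}$ with $d$ critical, or
3. some $P_{n-1}+P_{n-1-d}$.

The first class is bounded by (6). There are only $O_M(1)$ critical values of $d$, so by Proposition 11 the second class has size $o(g^n/\sqrt n)$, even when counted with multiplicity.

For the third class, (6) handles the $d$ that are not critical for $n-1$. For the remaining $d$, the sum has $n$ digits only if the top $d$ digits of the larger summand all equal $g-1$. This holds for a proportion $o(1)$ of the pairs.

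The number of exceptional integers is therefore at most
$$\big(O(M^{-1/2})+o(1)\big)\,g^n/\sqrt n.$$
Every other $n$-digit integer $N$ with $r(N)\ge1$ lies in exactly one set $P_n+P_{n-d}$. That $d$ is critical, and $r(N)=r_d(N)$.

**One critical value of $d$.** Outside an event of probability $O(g^{-d})$, whether $p+q<Y$ is decided by the top $d$ digits of $p$. These digits are independent of $V$, and
$$\mathbb P(p+q<Y)=\tau+o(1),\qquad\text{where }\tau=\frac{Y-g^{n-1}}{\theta g^n}.$$
Weight each pair by $1/r_d(p+q)$, and apply (8) and Lemma 6. With $\mu=\kappa ng^{-d}$, this gives
$$\begin{aligned}\#\{N<Y:r_d(N)\ge1\}&=|P_n||P_{n-d}|\big(\tau e^{-\mu/2}+o(1)\big),\\ \#\{N<Y:r_d(N)=2^k\}&=|P_n||P_{n-d}|\big(\tau\,\phi_k(\mu)+o(1)\big).\end{aligned}\tag{23}$$
Also by (8), only $o(g^n/\sqrt n)$ elements of $P_n+P_{n-d}$ have $r_d(N)$ different from a power of two.

**Summing over $d$.** We have
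$$\frac{|P_n||P_{n-d}|}{\theta g^n}=\begin{cases}\theta g^{-\lfloor d/2\rfloor},&n\text{ even},\\ \theta g^{-\lfloor(d-1)/2\rfloor},&n\text{ odd}.\end{cases}$$
Multiply the right side by $\exp(-\kappa ng^{-d}/2)$ and sum over all $d\in\mathbb Z$. The result is
$$\delta_n=\begin{cases}F(n),&n\text{ even},\\F(n/g),&n\text{ odd}.\end{cases}$$
The noncritical $d$ contribute $O((Mn)^{-1/2})$ to this sum. So we may sum (23) over the critical $d$, let $n\to\infty$, and then let $M\to\infty$. Uniformly in $Y$, we obtain
$$\#\{g^{n-1}\le N<Y:r(N)\ge1\}=(Y-g^{n-1})\,\delta_n+o(g^n/\sqrt n).\tag{24}$$
Since $\phi_k(\mu)\le e^{-\mu/2}$, the same argument counts the $N$ with $r(N)=2^k$, with $F_k$ in place of $F$. It also shows that only $o(g^n/\sqrt n)$ integers with $n$ digits have $r(N)$ positive and not a power of two.

**Summing over lengths.** The function $\sqrt xF(x)$ is positive, continuous and periodic in $\log x$. Hence, for fixed $j$, we have $\delta_{n-j}\sim\delta_n$ when $j$ is even and $\delta_{n-j}\sim\delta_{n-1}$ when $j$ is odd. For $g^{n-1}\le X<g^n$, summing (24) over all lengths gives
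$$\begin{aligned}S(X)&=(X-g^{n-1})\,\delta_n+\sum_{j=1}^{n-1}\theta g^{n-j}\delta_{n-j}+o(X/\sqrt n)\\&=\Big(X-\frac{g^n}{g+1}\Big)\delta_n+\frac{g^n}{g+1}\,\delta_{n-1}+o(X/\sqrt n).\end{aligned}$$
This is (1). The function $\sqrt xF_k(x)$ is also positive, continuous and periodic in $\log x$, so the same summation proves Theorem 3.

Finally, take $n=2g^{2j}$ with $j\to\infty$. Then (1) gives
$$\frac{S(X)\sqrt n}{X}=\sqrt2\,\big((1-\xi)F(2)+\xi F(2/g)\big)+o(1).$$
For $X=g^{n-1}$ we have $\xi=g/(g+1)$, while for $X=g^n-1$ we have $\xi\to1/(g+1)$. Since $F(2/g)>F(2)$, the two limits differ. Hence $S(X)\sqrt{\log X}/X$ does not converge. ∎
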